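# Convergence groups without subgroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Swenson proved that a group of homeomorphisms of a Peano continuum without cut points is a convergence group if it preserves a null, fine, cross connected family of closed sets whose stabilizers are convergence groups. We show that if the continuum also has no cut pairs, then every group preserving a null and fine family has the convergence property. Neither cross connectedness nor any hypothesis on stabilizers is needed. On closed manifolds of dimension 2 or 3 the group is automatically discrete. For arbitrary Peano continua, including those with cut points, the deleted hypotheses are needed only at cut points and cut pairs.

## 1. Introduction

### Definitions

Throughout, $X$ is a Peano continuum (compact, connected, locally connected, metric) with more than one point, and $G$ is a subgroup of $\mathrm{Homeo}(X)$ with the uniform topology. We write $\partial T$ for the frontier of $T\subset X$. A *cut pair* is a pair of non-cut points whose complement is disconnected.

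A sequence $(g_i)$ *collapses* if there are $x,z\in X$ such that $g_i\to z$ uniformly on compact subsets of $X\setminus\{x\}$. Following Gehring and Martin [GM], $G$ has the *convergence property* if every sequence in $G$ has a subsequence that collapses or converges uniformly to a homeomorphism. As in [S02], $G$ is a *convergence group* if every sequence of distinct elements has a collapsing subsequence. Equivalently, $G$ is discrete and has the convergence property.

Two closed sets *cross* if they meet or one separates two points of the other. A family $\mathcal A$ of nonempty closed subsets of $X$ is

- *null* if, for each $\varepsilon>0$, only finitely many members have diameter greater than $\varepsilon$;
- *fine* if any two distinct points lie in different components of $X\setminus\bigcup\mathcal B$ for some finite $\mathcal B\subset\mathcal A$;
- *cross connected* if any two members are joined by a finite chain of members in which consecutive terms cross.

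### Previous results

The strongest criteria of this kind that I know are due to Swenson. Suppose that $X$ has no cut points and that $\mathcal A$ is $G$-invariant, null and fine. Then $G$ is a convergence group in each of the following cases.

- **(S1)** [S02, Main Theorem]. The family $\mathcal A$ is cross connected, and each $\mathrm{Stab}(A)$ is a convergence group on $X$.
- **(S2)** [S05, Main Theorem]. The space $X$ admits no essential map to the circle, the members of $\mathcal A$ are connected, and each $\mathrm{Stab}(A)$ acts as a convergence group on $A$.
- **(S3)** [S05, §4]. Each member $A$ has more than two points, $\mathrm{Stab}(A)$ acts as a convergence group on $A$, and a strong form of cross connectedness holds (recalled in §5).

Swenson allows the action to have a kernel, but his hypotheses force it to be finite. All three results derive convergence of $G$ from convergence of the stabilizers.

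### New results

**Theorem A.** *Let $X$ be a Peano continuum without cut points or cut pairs. Every group of homeomorphisms of $X$ that preserves a null and fine family has the convergence property.*

The application intended in [S02] is $X=S^2$. There we obtain Swenson's full conclusion, including discreteness.

**Corollary 1.** *Let $X$ be a closed connected manifold of dimension 2 or 3. Every group of homeomorphisms of $X$ that preserves a null and fine family is a convergence group.*

Theorem A is a special case of a theorem about all Peano continua. Call $A\in\mathcal A$ *tame* if $\mathrm{Stab}(A)$ has the convergence property on $X$.

**Theorem B.** *Let $X$ be any Peano continuum, and let $\mathcal A$ be $G$-invariant, null and fine. Assume the following.*

- **(C1)** *Each cut point has arbitrarily small open neighbourhoods whose frontier is covered by a finite cross connected family of tame members.*
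- **(C2)** *For each ordered cut pair $(p,q)$ there is an open set $W\ni q$ with $p\notin\overline W$, whose frontier is covered by a finite cross connected family of members, each of which is tame or misses $p$.*

*Then $G$ has the convergence property. If in addition some member with more than one point has discrete stabilizer, then $G$ is a convergence group.*

Theorem B has these consequences, proved in §4.

1. (S1) holds for every Peano continuum, with or without cut points.
2. (S2) follows, and its stabilizer hypothesis is needed only to ensure discreteness.
3. If $X$ has no cut points and $\mathcal A$ is cross connected, then $G$ has the convergence property if and only if every member containing a point of a cut pair is tame.
4. If $X$ has no cut points, and the two points of each cut pair are separated by the union of a finite cross connected subfamily, then $G$ has the convergence property.

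Theorem C in §5 strengthens (S3) in a similar way. Section 6 gives two applications. Section 7 shows that no hypothesis of Theorem A can be dropped.

The idea of the proof is as follows. If convergence fails, a sequence $(g_i)$ blows up a point $x$, and some members shrink to $x$ under $g_n^{-1}$. Each $g_i$ permutes the null family, so it can make only boundedly many members large. These members therefore stay small under $g_ig_n^{-1}$ when $i\gg n$. This yields tiny sets near $x$ whose images are large but have frontiers tending to two points. Either these two points disconnect $X$, or the sequence collapses after all.

Lemmas 2.3 and 3.1(a,b) are essentially from [S02], and the idea of Lemma 3.1(c) appears in [S05]. Describing convergence through limits of graphs is standard; compare [Ge].

## 2. Preliminaries

We use two standard facts about Peano continua. First, a compact subset of a connected open set $D$ lies in a connected open set whose closure is in $D$. Second, if $U$ is a connected open neighbourhood of $x$, then each component $D$ of $U\setminus\{x\}$ is open and satisfies $\overline D\cap U=D\cup\{x\}$. In particular, $D$ meets the frontier of every sufficiently small open neighbourhood of $x$.

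Fix a nonprincipal ultrafilter $\omega$ on $\mathbb N$. "For most $i$" means for all $i$ in a set belonging to $\omega$, and $\lim$ denotes the limit along $\omega$. For subsets $T_i$ of a compact metric space, put
$$\lim T_i=\{y:\text{ every neighbourhood of $y$ meets $T_i$ for most } i\}.$$
This set is closed, and the operation commutes with finite unions. A compact set disjoint from $\lim T_i$ is disjoint from most $T_i$. If most $T_i$ are nonempty, $\lim T_i$ is the $\omega$-limit of the $\overline{T_i}$ in the Hausdorff metric. It is then nonempty, has diameter $\lim\operatorname{diam}T_i$, and is connected if the $T_i$ are.

The *limit relation* of a sequence $(g_i)$ in $G$ is $R=\lim\operatorname{graph}(g_i)\subset X\times X$. It projects onto both factors. Write $R(S)=\{b:(a,b)\in R\text{ for some }a\in S\}$. Then
$$R(S)\subset\lim g_iS\quad(S\text{ open}),\qquad \lim g_iS\subset R(S)\quad(S\text{ closed}).\tag{1}$$
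The limit relation of $(g_i^{-1})$ is the transpose $R^{-1}$.

Call $R$ *good* if it is the graph of a homeomorphism or lies in a set $(\{x\}\times X)\cup(X\times\{z\})$.

**Lemma 2.1.** *$G$ has the convergence property if and only if all its limit relations are good.*

*Proof.* A limit relation is the Hausdorff limit of the graphs of a subsequence. A Hausdorff limit of graphs is the graph of a homeomorphism $g$ exactly when the maps converge uniformly to $g$. It lies in $(\{x\}\times X)\cup(X\times\{z\})$ exactly when the maps converge to $z$ uniformly on compact subsets of $X\setminus\{x\}$. ∎

**Lemma 2.2.** *Let $D$ be a connected open set that misses $\lim\partial T_i$ and meets $\lim T_i$. Then each compact subset of $D$ lies in most $T_i$. If $T_i=g_i^{-1}T$, then $R(D)\subset\overline T$. If $T_i=g_iT$, then $R^{-1}(D)\subset\overline T$.*

*Proof.* Enclose the compact set and a point of $D\cap\lim T_i$ in a connected open set $Q$ with $\overline Q\subset D$. For most $i$, the set $Q$ meets $T_i$ and misses $\partial T_i$, so $Q\subset T_i$. If $T_i=g_i^{-1}T$, then (1) gives $R(Q)\subset\overline T$, and such sets $Q$ cover $D$. The last assertion is symmetric. ∎

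**Lemma 2.3.** *Closed sets lying in disjoint connected sets do not cross. Consequently, suppose that $A_i$ crosses $B_i$ for all $i$ and that $\lim A_i=\{x\}$. If $\lim B_i$ is a point, or if $x$ is not a cut point, then $x\in\lim B_i$.*

*Proof.* The first statement is immediate. If $x\notin\lim B_i$, either assumption gives a connected open set $Q\supset\lim B_i$ with $x\notin\overline Q$. Take a connected open set $U\ni x$ disjoint from $Q$. For most $i$ we have $A_i\subset U$ and $B_i\subset Q$, a contradiction. ∎

**Lemma 2.4.** *Let $\mathcal A$ be null and fine, and let $p\ne q$. Then $q$ has arbitrarily small connected open neighbourhoods $W$ such that $p\notin\overline W$ and $\partial W$ is covered by finitely many members missing both $p$ and $q$.*

*Proof.* Let $V$ be a small open neighbourhood of $q$ with $p\notin\overline V$. Only finitely many members contain $p$ and meet $\overline V$. After shrinking $V$, we may assume that all such members contain $q$.

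For each $u\notin V$, some finite union of members separates $q$ from $u$, and hence from all points near $u$. By compactness there is a finite family $\mathcal C$ of members missing $q$ such that the component $W$ of $q$ in $X\setminus\bigcup\mathcal C$ lies in $V$. The members of $\mathcal C$ that meet $\overline V$ cover $\partial W$, and they miss $p$. ∎

## 3. Proof of the convergence property

Let $\mathcal A$ be $G$-invariant, null and fine. Suppose that the limit relation $R$ of a sequence $(g_i)$ in $G$ is not good.

If all fibres of $R$ and $R^{-1}$ were points, $R$ would be the graph of a homeomorphism. After inverting the sequence if necessary, we may therefore fix $x$ such that $K=R(\{x\})$ has more than one point. Put
$$p=\lim g_ix,\qquad O=\operatorname{int}\{y: R^{-1}(\{y\})=\{x\}\}\subset K.$$
Call a set $B$ *absorbed* if $\lim g_i^{-1}B=\{x\}$. By (1):

- every nonempty compact subset of $O$ is absorbed;
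- if $W$ is open and not contained in $O$, then $\lim g_i^{-1}W$ contains a point other than $x$.

For a sequence of sets $(T_n)$, define the iterated limit
$$\Lambda(T_n)=\lim_n\ \lim_i\ g_iT_n .$$

**Lemma 3.1.** *Let $A\in\mathcal A$.*

*(a) Either $\lim g_iA$ is a point, or $g_iA$ is one fixed member for most $i$. The same holds for $g_i^{-1}A$.*

*(b) If $\mathcal B$ is a nonempty finite cross connected family of tame members, then $\lim g_i(\bigcup\mathcal B)$ and $\lim g_i^{-1}(\bigcup\mathcal B)$ are points.*

*(c) If $A$ is tame or misses $p$, and $x\in\lim g_i^{-1}A$, then $A$ is absorbed.*

*(d) If $A$ is absorbed, then $\Lambda(g_n^{-1}A)$ is a point. Two absorbed members that cross give the same point.*

*Proof.* (a) If the limit has positive diameter, then by nullness most $g_iA$ belong to one finite list of members.

(b) Let $B$ be tame, and suppose that $g_iB=gB$ for a fixed $g\in G$ and most $i$. Then $g^{-1}g_i\in\mathrm{Stab}(B)$ for most $i$. By Lemma 2.1, $(\mathrm{id}\times g^{-1})R$ is good, and hence so is $R$. This is false, so $\lim g_iB$ is a point by (a). By Lemma 2.3 the point is the same for all $B\in\mathcal B$. The argument for the inverses is identical.

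(c) Suppose that $A$ is not absorbed. Then $\lim g_i^{-1}A$ is not a point, so $A$ is not tame. By (a), $x\in g_i^{-1}A$ for most $i$. Thus $g_ix\in A$ for most $i$, and $p\in A$. This contradicts the hypothesis.

(d) Put $A_n=g_n^{-1}A$. We may assume that $A$ has more than one point. The diameters of the $A_n$ are positive with limit $0$, so $A_n$ takes infinitely many values on every set in $\omega$.

Suppose that $\operatorname{diam}\Lambda(A_n)>\varepsilon>0$, and let $M$ be the number of members of diameter greater than $\varepsilon$. For most $n$ we have $\lim_i\operatorname{diam}g_iA_n>\varepsilon$. Choose $M+1$ such indices $n$ with distinct sets $A_n$. For most $i$, their images under $g_i$ are $M+1$ distinct members of diameter greater than $\varepsilon$, a contradiction.

If crossing absorbed members $A,B$ gave different points, then for suitable $n$ and $i$ the sets $g_ig_n^{-1}A$ and $g_ig_n^{-1}B$ would lie in disjoint connected neighbourhoods of these points. This contradicts Lemma 2.3. ∎

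**Lemma 3.2.** *Suppose that $\lim T_n\subset\{x\}$. If a connected open set $E$ misses $\Lambda(\partial T_n)$ and meets $\Lambda(T_n)$, then $E\subset O$.*

*Proof.* The set $E$ is covered by connected open sets $Q$ that meet $\Lambda(T_n)$ and satisfy $\overline Q\subset E$. Fix such a $Q$. For most $n$, it misses $\lim_i\partial(g_iT_n)$ and meets $\lim_i g_iT_n$. Lemma 2.2 gives $R^{-1}(Q)\subset\overline{T_n}$ for most $n$. Hence $R^{-1}(Q)=\{x\}$, and $Q\subset O$. ∎

We now assume (C1) and (C2) and derive a contradiction. Condition (C2) is used only in Step 4.

### Step 1. The set $K\setminus O$ has at least two points

If $K=O$, this set is open and closed, so $O=X$ and $R=\{x\}\times X$. This is impossible.

Suppose that $K\setminus O=\{z\}$. Then $O$ is nonempty, and open and closed in $X\setminus\{z\}$. Since $R$ is not good, there is $(a,b)\in R$ with $a\ne x$ and $b\ne z$. Then $b\notin O$, so $z$ is a cut point.

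By (C1), choose open neighbourhoods $W,W'$ of $z$ with $\overline{W'}\subset W$ and $b\notin\overline W$, each with frontier covered by a finite cross connected family of tame members. The set $O$ contains a component of $X\setminus\{z\}$, so we may take $W$ and $W'$ small enough that both frontiers meet $O$. By Lemma 3.1(b), both frontiers are absorbed.

Let $D$ be the component of $X\setminus\{x\}$ containing $a$. By (1), $a\in\lim g_i^{-1}(X\setminus W)$. Since $z\notin O$, some component $D'$ of $X\setminus\{x\}$ meets $\lim g_i^{-1}W'$. Lemma 2.2 gives
$$R(D)\subset X\setminus W,\qquad R(D')\subset\overline{W'}.$$
These sets are disjoint, so $D\ne D'$ and $x$ is a cut point. By (C1) and Lemma 3.1(b), $x$ has an open neighbourhood $V$ such that $\partial V$ meets both $D$ and $D'$ and $\lim g_i\partial V$ is a point. That point lies in $R(D)\cap R(D')$, a contradiction.

### Step 2. Neighbourhoods of $x$

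*If most $T_n$ are open neighbourhoods of $x$ and $\lim T_n=\{x\}$, then $\Lambda(\partial T_n)$ has at least two points. Consequently $x$ is not a cut point.*

By (1), $K\subset\Lambda(T_n)$. Applying Lemma 3.2 to the components of $X\setminus\Lambda(\partial T_n)$ gives $K\setminus O\subset\Lambda(\partial T_n)$. Step 1 now proves the first assertion.

If $x$ were a cut point, (C1) and Lemma 3.1(b) would supply such sets $T_n$ with each $\lim_i g_i\partial T_n$ a point. Then $\Lambda(\partial T_n)$ would be a point.

### Step 3. The point $q$

By Step 1, fix $q\in K\setminus O$ with $q\neq p$. Let $W$ be any connected open neighbourhood of $q$ with $p\notin\overline W$, and write $W_i=g_i^{-1}W$. We record three facts.

**(3a)** For most $i$, $x\notin\overline{W_i}$. Also, $\lim W_i$ is a continuum containing $x$ and at least one other point.

This holds because $p\notin\overline W$ and $q\in K\setminus O$.

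**(3b)** $x\in\lim\partial W_i$.

Otherwise Lemma 2.2, applied to a small connected open neighbourhood of $x$, would give $x\in W_i$ for most $i$.

**(3c)** If $\partial W$ is absorbed, then each compact subset of $X\setminus\{x\}$ lies in most $W_i$, and $R(X\setminus\{x\})\subset\overline W$.

This follows from (3a) and Lemma 2.2, since $X\setminus\{x\}$ is connected.

### Step 4. The case where $X\setminus\{p,q\}$ is disconnected

There is an open set $W\ni q$ with $p\notin\overline W$, whose frontier is covered by a finite cross connected family $\mathcal B$ of members, each tame or missing $p$. If neither point is a cut point, this is (C2). If $q$ is a cut point, use (C1) at $q$. If $p$ is a cut point, take $W=X\setminus\overline V$, where $V$ is a small neighbourhood of $p$ given by (C1). Replacing $W$ by its component containing $q$, we may assume that it is connected.

By (3b) and Lemma 3.1(c), some member of $\mathcal B$ is absorbed. Since $x$ is not a cut point, Lemmas 2.3 and 3.1(c) show that a member of $\mathcal B$ crossing an absorbed member is absorbed. Thus all members of $\mathcal B$ are absorbed, and so is $\partial W$.

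Put $T_n=X\setminus\overline{W_n}$. By (3a) and (3c), most $T_n$ are open neighbourhoods of $x$, and $\lim T_n=\{x\}$. But $\partial T_n\subset g_n^{-1}(\bigcup\mathcal B)$, so $\Lambda(\partial T_n)$ is a point by Lemma 3.1(d). This contradicts Step 2.

### Step 5. The case where $X\setminus\{p,q\}$ is connected

We construct sets $T_n$ to which Lemma 3.2 applies with $E=X\setminus\{p,q\}$.

*Construction.* Choose $W$ as in Lemma 2.4, with $\partial W$ covered by a finite family $\mathcal C$ of members missing $p$. Let $N$ be the union of the absorbed members of $\mathcal C$. By Lemma 3.1(d), the set
$$F=\Lambda(g_n^{-1}N)$$
is finite. Apply Lemma 2.4 again to get $W'\subset W$ with $F\cap\overline{W'}\subset\{q\}$, and with $\partial W'$ covered by a finite family $\mathcal C'$ of members missing $p$. Write $W_i'=g_i^{-1}W'$.

By Lemma 3.1(c), there is a connected open neighbourhood $U$ of $x$ whose closure misses $\lim g_i^{-1}C$ for every non-absorbed $C\in\mathcal C\cup\mathcal C'$. Thus $U\setminus\{x\}$ misses $\lim\partial W_i'$. By (3a), some component $D$ of $U\setminus\{x\}$ meets $\lim W_i'$. Lemma 2.2 gives
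$$R(D)\subset\overline{W'},\quad\text{and each compact subset of $D$ lies in $W_i'\subset W_i$ for most } i.\tag{2}$$

Choose an open neighbourhood $V$ of $x$ with $\overline V\subset U$, and put
$$T_n=(D\cap V)\setminus W_n,\qquad S_n=D\cap\partial W_n.$$
Since $\overline D\cap\overline V\subset D\cup\{x\}$, statement (2) gives $\lim T_n\subset\{x\}$.

*The limit of the frontiers.* For most $n$ we have $\overline{T_n}\subset V$. Since also $\partial D\cap V=\{x\}$, for these $n$ we have
$$\partial T_n\subset\{x\}\cup S_n.$$
For most $n$ we also have $S_n\subset g_n^{-1}N\subset V$, by the choice of $U$, and $x\notin\overline{W_n}$. Then $S_n=\overline D\cap\overline V\cap\partial W_n$ is a compact subset of $D$. By (1) and (2), $\lim_i g_iS_n\subset\overline{W'}$. Therefore $\Lambda(S_n)\subset F\cap\overline{W'}\subset\{q\}$, and
$$\Lambda(\partial T_n)\subset\{p,q\}.\tag{3}$$

*The limit of the sets.* For most $i$, the connected set $D\cup\{x\}$ meets $W_i$, while $x\notin\overline{W_i}$. Hence most $S_i$ are nonempty. Most of them lie in $g_i^{-1}N$, so $\lim S_i=\{x\}$.

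Fix $n$ with $x\notin\overline{W_n}$. Then $V\setminus\overline{W_n}$ is a neighbourhood of $x$, so for most $i$,
$$\emptyset\ne S_i\subset D\cap(V\setminus\overline{W_n})\subset T_n.$$
Since $g_iS_i\subset\partial W$, the set $g_iT_n$ meets the compact set $\partial W$ for most $i$. This holds for most $n$, so
$$\Lambda(T_n)\cap\partial W\ne\emptyset.\tag{4}$$

*Conclusion.* We have $\partial W\subset X\setminus\{p,q\}$. By (3), (4) and Lemma 3.2, $X\setminus\{p,q\}\subset O$. In particular $\partial W$ is absorbed. By (3c) and the definition of $O$,
$$R(X\setminus\{x\})\subset\overline W\setminus O\subset\{q\}.$$
Thus $R$ is good, a contradiction.

Both cases are impossible, so $G$ has the convergence property by Lemma 2.1. This proves the first assertion of Theorem B. It also proves Theorem A, where (C1) and (C2) are vacuous. ∎

## 4. Discreteness and the earlier theorems

**End of the proof of Theorem B.** A member $A$ with more than one point is isolated in $\mathcal A$ for the Hausdorff metric, by nullness. The map $g\mapsto gA$ is continuous, so $\mathrm{Stab}(A)$ is open in $G$. If it is discrete, so is $G$. ∎

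**Consequences 1, 3 and 4.** If $\mathcal A$ is cross connected, every finite subfamily lies in a finite cross connected subfamily. If all members are tame, Lemma 2.4 therefore gives (C1) and (C2). A fine family has at least two members, and distinct singletons do not cross, so some member has more than one point. This proves consequence 1.

For (C2), only members containing a point of a cut pair need to be tame. The convergence property passes to subgroups, so consequence 3 follows. For consequence 4, let $W$ be the component of $q$ in the complement of the separating union.

**Consequence 2.** Suppose that $X$ has no cut points and no essential map to the circle. We claim that no finite set disconnects $X$.

Otherwise let $Z$ be a minimal such set, so that $|Z|\geq2$. By minimality, every component of $X\setminus Z$ has frontier $Z$. Hence $X$ is the union of two continua that meet exactly in $Z$. Map $Z$ onto $\{1,-1\}\subset S^1$. By Tietze's theorem, extend this map to send one continuum into the upper semicircle and the other into the lower. The resulting map does not lift to $\mathbb R$, so it is essential. This proves the claim.

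Theorem A therefore applies. Fineness and the claim also show that some member $A$ is infinite. If $\mathrm{Stab}(A)$ acts as a convergence group on $A$, then it is discrete, and hence so is $G$. This gives (S2). ∎

**Lemma 4.1.** *A closed subgroup $H\le\mathrm{Homeo}(X)$ with the convergence property is locally compact.*

*Proof.* Choose $\varepsilon>0$ and three points at mutual distances greater than $2\varepsilon$. The closed $\varepsilon$-ball about the identity in $H$ contains no collapsing sequence, so it is compact. ∎

**Proof of Corollary 1.** Let $\mathcal A^+$ consist of the members with more than one point. Let $H\supset G$ be the group of all homeomorphisms preserving $\mathcal A^+$. It preserves the null and fine family formed by $\mathcal A^+$ and all singletons, so it has the convergence property by Theorem A.

The group $H$ is closed. Indeed, if $h_i\in H$ converge to a homeomorphism and $A\in\mathcal A^+$, then $h_iA$ and $h_i^{-1}A$ are eventually constant by nullness. So $H$ is locally compact.

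A locally compact group acting continuously and faithfully on a connected manifold of dimension at most 3 is a Lie group ([MZ] in dimension at most 2, [P] in dimension 3). It therefore suffices to show that the identity component $H^0$ is trivial.

The stabilizers of members of $\mathcal A^+$ are open, so $H^0$ preserves each such member. Let $q\in X$. The frontier of a small neighbourhood of $q$ is infinite. By Lemma 2.4, there are therefore members of $\mathcal A^+$ that miss $q$ but come arbitrarily close to it. By nullness, a sequence of them converges to $\{q\}$. Hence $H^0$ fixes $q$. ∎

The dimension bound enters only through the Hilbert–Smith conjecture. A proof of that conjecture in all dimensions is announced in the preprint [OA]. Granting it, Corollary 1 holds in every dimension at least 2. No other statement here depends on [OA].

## 5. Stabilizers acting on their own sets

Say that two members are *linked* if they meet or each separates two points of the other. This is the notion of crossing used in [S05]. In this section, a *chain* is a finite sequence of members in which consecutive terms are linked.

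The connectivity hypothesis of (S3) is the following. Any members $A,B$ with $|A\cap B|\le2$ are joined by a chain $A,A_1,\dots,A_m,B$, with $m\ge1$, whose terms $A_j$ miss $A\cap B$. If $|A\cap B|=1$, the $A_j$ can also be made to miss any one further prescribed point of $A$.

Together with the discreteness argument of §4, the next theorem contains (S3). It imposes the stabilizer and avoidance hypotheses only at points of cut pairs.

**Theorem C.** *Let $X$ have no cut points, and let $\mathcal A$ be $G$-invariant, null and fine, with any two members joined by a chain. Assume the following whenever $p$ belongs to a cut pair and $p\in A\in\mathcal A$.*

*(i) $|A|>2$, and $\mathrm{Stab}(A)$ acts as a convergence group on $A$.*

*(ii) If $a\in A$, $B\in\mathcal A$ and $\emptyset\ne A\cap B\subset\{p,a\}$, then there is a chain $A,A_1,\dots,A_m,B$, with $m\ge1$, whose terms $A_j$ miss $\{p,a\}$.*

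*Then $G$ has the convergence property.*

*Proof.* Suppose not, and keep the notation of §3. Steps 1, 2, 3 and 5 apply, so $\{p,q\}$ is a cut pair. Put $h(y)=\lim g_i^{-1}y$. Call a member $A$ *nearly absorbed* if $h=x$ on a dense subset of $A$ that omits at most one point. By Lemma 3.1(c), a nearly absorbed member missing $p$ is absorbed.

*Claim. Suppose that $b\in A\in\mathcal A$ and $h(b)=x$. If $b\ne p$, or if $b$ is isolated in $A$, then $A$ is nearly absorbed.*

We may assume that $A$ is not absorbed. By Lemma 3.1, $p\in A$, and $g_i^{-1}A$ equals a fixed member $A_0\ni x$ for most $i$. Since $R$ is not good, $g_i$ takes infinitely many values on each set in $\omega$. So the limit $R_A$ of the graphs of $g_i|_{A_0}$ is also the limit along a subsequence of distinct elements. By (i),
$$R_A\subset(\{s\}\times A)\cup(A_0\times\{r\})$$
for some $s\in A_0$ and $r\in A$. Thus $h=s$ on $A\setminus\{r\}$. The point $r$ is not isolated in $A$, since otherwise $A_0=\lim g_i^{-1}A$ would have at most two points. Now $R_A$ contains $(x,b)$ and $(x,p)$, and under either assumption on $b$, one of $b,p$ differs from $r$. Hence $s=x$, which proves the claim.

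Next let $A$ be nearly absorbed, with omitted point $a$ (any point of $A$ if none is omitted). We show that every member $B$ linked to $A$ is nearly absorbed.

1. Suppose $A\cap B=\emptyset$ and $p\notin B$. By density, $B$ separates two points at which $h=x$. So each connected neighbourhood of $x$ meets most $g_i^{-1}B$. By Lemma 3.1(c), $B$ is absorbed.
2. Suppose $A\cap B=\emptyset$ and $p\in B$. Then $A$ is absorbed. If $h(y),h(y')\ne x$, these two points lie in a connected open set that misses most $g_i^{-1}A$. Thus $y,y'$ lie in one component of $X\setminus A$. Since $B$ meets two components, $h=x$ on a nonempty relatively open subset of $B$, and the claim applies.
3. Suppose $A\cap B\ne\emptyset$, and either $p\notin A$ or $A\cap B\not\subset\{p,a\}$. Then $B$ contains a point $b\neq p$ with $h(b)=x$, and the claim applies.
4. In the remaining case, use the chain from (ii). Each of its links falls under cases 1–3.

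By Lemma 2.4, (3b) and Lemma 3.1(c), some member is absorbed. So every member is nearly absorbed, and every member missing $p$ is absorbed. Applying (3c) to the neighbourhoods from Lemma 2.4 gives $R(X\setminus\{x\})=\{q\}$. Thus $R$ is good, a contradiction. ∎

## 6. Two applications

A *regular curve* is a nondegenerate continuum in which each point has arbitrarily small neighbourhoods with finite frontier. Regular curves are locally connected.

**Corollary 2.** *If $X$ is a regular curve without cut points or cut pairs, then the full group $\mathrm{Homeo}(X)$ has the convergence property and is locally compact.*

*Proof.* The family of all singletons is invariant, null and fine. Apply Theorem A and Lemma 4.1. ∎

The motivation of [S02] was to produce uniform convergence groups. Theorem A does this with no convergence hypothesis.

**Corollary 3.** *Let $X$ have no cut points or cut pairs. Suppose that $G$ preserves a basis $\mathcal U$ of nonempty proper open sets such that:*

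- *$\mathcal U$ consists of finitely many $G$-orbits;*
- *the frontiers of the sets in $\mathcal U$ form a null family;*
- *$\mathrm{Stab}(U)$ acts cocompactly on $U$ for each $U\in\mathcal U$.*

*If $G$ is discrete, then it is word hyperbolic and $X$ is equivariantly homeomorphic to its boundary. Discreteness is automatic if $X$ is a closed manifold of dimension 2 or 3.*

*Proof.* The frontiers form a fine family. So $G$ is a convergence group, by Theorem A or Corollary 1.

Let $x\in X$. Choose $U_n\in\mathcal U$ containing $x$, with diameters tending to $0$, all in the orbit of one set $U$. By cocompactness, choose $g_n$ such that $g_nU_n=U$ and $g_nx$ stays in a compact subset of $U$.

Since $g_n^{-1}U$ shrinks to $x$, no subsequence converges to a homeomorphism, and a collapsing subsequence must have exceptional point $x$. After passing to a subsequence, $g_n\to z$ locally uniformly on $X\setminus\{x\}$, and $g_nx\to w\in U$. For $y\ne x$ we have $g_ny\notin U$ for large $n$, so $z\notin U$. Thus $z\ne w$, which says that $x$ is a conical limit point.

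A convergence group on a perfect compact metric space is uniform if every point is a conical limit point [T]. It is then word hyperbolic with that space as its boundary [B]. ∎

## 7. Sharpness

**Cut pairs.** Let $g$ be an orientation-preserving homeomorphism of the circle with exactly four fixed points. The group $\langle g\rangle$ does not have the convergence property. No sequence in it collapses, because four points are fixed. The pointwise limit of $g^n$ has finite image, so no subsequence of $(g^n)_{n>0}$ converges to a homeomorphism.

The singletons of non-fixed points form an invariant, null and fine family with trivial stabilizers. So cross connectedness cannot simply be deleted when cut pairs are present. Adding the four closed arcs between consecutive fixed points makes the family cross connected. So the stabilizer hypothesis cannot simply be deleted either.

**Cut points.** The same two constructions work for a homeomorphism of $[0,1]$ with fixed set $\{0,\frac12,1\}$. The interval has no cut pairs in our sense. Hence cut points must be excluded in Theorem A, and (C1) cannot be dropped from Theorem B.

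**Nullness and fineness.** The group $\mathrm{Homeo}(S^2)$ does not have the convergence property. It preserves the fine family of all nonempty closed sets, and it preserves the null family of all singletons.

**Discreteness.** The group in Theorem A need not be discrete. Take disjoint closed round discs $D_n\subset S^2$ converging to a point $o$ that lies in none of them. Form $X$ by attaching a second copy of each $D_n$ along its boundary, with diameters tending to $0$. This is a Peano continuum that no finite set disconnects. The infinite compact group $G=\prod_n\mathbb Z/2$ acts by exchanging the discs with their copies.

Choose a null family of round circles in $S^2\setminus\{o\}$ that bound arbitrarily small discs about every point of $S^2$. Each circle meets finitely many $D_n$, so it has a finite $G$-orbit. Since $G$ is equicontinuous, the family of all translates is null. It is also fine: the union of the translates of a small circle about the image of $y\in X$ in $S^2$ separates $y$ from any prescribed other point.
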